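\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cl}{\mathbb{C}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Frob}{{\rm Frob}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
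\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Std}{Std}
\renewcommand{\refname}{Bibliography}

\title{On the index of the adelic Galois images attached to genus $2$ Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a genus $2$ Siegel cusp eigenform of level $1$ and weight $k$ that is not a Maass spezialform, and let $d$ be the degree of its field of eigenvalues. We prove that the image of the adelic Galois representation attached to $f$ has index at most $k^{Ckd}$ in the expected symplectic group, where $C$ is an absolute constant. No prime is omitted and no further condition is imposed on $f$. The same bound holds for several forms taken together.
\end{abstract}

\section{Introduction}

This article is about the size of the images of the four dimensional Galois representations attached to cuspidal Hecke eigenforms of scalar weight $k$ on $\Sp(4,\Z)$. The Maass spezialformen are left aside, since their representations are reducible.

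\medskip\noindent
Dieulefait \cite{D} proved that the $\lambda$-adic image is an explicit group $A^k_\lambda$ for almost every $\lambda$, provided that $k$ is even, the form has multiplicity one and its eigenvalues satisfy two conditions. This was extended by Tayou \cite{Tay}, Dieulefait and Zenteno \cite{DZ} and Weiss \cite{We}. Kumar, Kumari and Weiss \cite{KKW} showed, in any level and cohomological weight, that for a form that is not a lift such conditions are unnecessary, and that the adelic image is open once finitely many primes are omitted.\\
These results do not bound the index of the image. Arguments modulo $\lambda$ can locate the primes where the image is too small, but they do not say by how much. Moreover, the description of inertia on which they rest fails at the primes $\ell\le 2k-2$.

\medskip\noindent
Our main result (theorem \ref{main} and corollary \ref{index}) measures the image at all primes at once. If the field $E$ of eigenvalues has degree $d$, the adelic image contains the principal congruence subgroup of $\Sp(4,\widehat{\OO}_E)$ of some level $\nn$ with
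$$\Norm(\nn)\le k^{Ckd},$$
where $C$ is an absolute constant. In particular the image is $A_\lambda^k$ for every $\lambda\nmid\nn$, and the adelic index is at most $\exp(O(k^4\log k))$.

\medskip\noindent
We follow the division into cases of \cite{D}, but modulo a high power of $\lambda$. The main case is that of a representation congruent to a sum of two symplectic planes, which imposes no relation on the eigenvalues of Frobenius. We show, for every $\ell$, that one of the planes has weight two up to a twist, after lowering the exponent of $\ell$ by $O(1+k/\ell)$. The theorems of Khare \cite{Kh} and Tate \cite{T2} then apply.\\
The tools are Berger's work on congruences between Wach modules \cite{Be}, Tate's estimates \cite{T1}, Razmyslov's central polynomial (see \cite{Ro}) and Rankin--Selberg $L$-functions. The closest antecedents of the group theory are the approximation principle of Finis and Lapid \cite{FiL} and Lombardo's use of Lie lattices for elliptic curves \cite{Lo}.

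\medskip\noindent
We do not compute $C$. We also obtain no bound for vector valued forms or for higher level, where the small plane can come from an elliptic cusp form.

\section{The setup}

As in \cite{D}, a cuspidal eigenform on $\Sp(4,\Z)$ that is not a Maass spezialform is called {\it interesting}. We identify forms having the same eigenvalues. If $f$ is interesting, of weight $k$ (so $k\ge10$) and with eigenvalues $a_n$, put
$$\Pol_p(X)=X^4-a_pX^3+(a_p^2-a_{p^2}-p^{2k-4})X^2-a_pp^{2k-3}X+p^{4k-6}.$$
Its coefficients are algebraic integers. Let $\chi$ be the cyclotomic character, of Hodge--Tate weight $1$, and $\nu$ the similitude character. The following is due to Taylor, Laumon and Weissauer (see \cite{Wr} and \cite[section 3]{We}).

\begin{teo}\label{exist}
For each prime $\lambda\mid\ell$ of the field $E$ of eigenvalues there is a continuous semisimple representation $\rho_\lambda:G_\Q\to\GSp(4,\overline{E}_\lambda)$, unramified outside $\ell$ and with similitude $\chi^{2k-3}$, such that $\rho_\lambda(\Frob\,p)$ has characteristic polynomial $\Pol_p$ for $p\neq\ell$. It is crystalline at $\ell$ with weights $0,k-2,k-1,2k-3$. All complex roots of $\Pol_p$ have absolute value $p^{k-3/2}$.
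\end{teo}

The representation can be realized in $\GSp(4,E_\lambda)$, because the weights have multiplicity one. Indeed, conjugation over $E_\lambda$ fixes each constituent, and a Schur index $m$ would give a division algebra of dimension $m^2$ acting on an $m$-dimensional graded piece of $D_{\rm dR}$.\\
The image stabilizes a lattice $T_\lambda$ with $\lambda T_\lambda^\vee\subset T_\lambda\subset T_\lambda^\vee$. If the semisimplified reduction $\bar\rho_\lambda$ is irreducible, we scale the symplectic form so that $T_\lambda=T_\lambda^\vee$. We write $\rho_\lambda$ in a symplectic basis of a self-dual lattice lying between $T_\lambda$ and $T_\lambda^\vee$. The expected image is
$$A_\lambda^k=\{g\in\GSp(4,\OO_\lambda):\nu(g)\in(\Z_\ell^*)^{2k-3}\}.$$

Let $V$ be the four dimensional representation of $\GSp(4)$, with an antidiagonal form, and let $\g=\mathfrak{sp}_4$. Write $\wedge^2V\otimes\nu^{-1}=1\oplus W$; the action on $W$ identifies $\PGSp(4)$ with $\SO(5)$. Let $r_\lambda$ be the representation of $G_\Q$ on $W$, and let $\Std_p(X)$ and $\tau_p$ be the characteristic polynomial and the trace of $r_\lambda(\Frob\,p)$. Put
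$$\eta=\prod_{p=2,3}p^{20k}\Pol_p(p^{k-2})\Std_p(p^{k-2})\Std_p(p^{k-1}).$$
By theorem \ref{exist}, $\eta$ is a nonzero algebraic integer whose conjugates are at most $e^{O(k)}$ in absolute value.

\medskip\noindent
{\bf Several forms:} In sections 3.3 and 5 we take any Galois stable set of $d$ interesting forms of weights at most $k$, so that $d=O(k^4)$. Then $E$ is the product of the fields of eigenvalues, one for each orbit. It has degree $d$, and each prime $\lambda$ of $E$ belongs to one orbit.

\medskip\noindent
{\bf Notation:} All implied constants are absolute. We normalize the valuation $v=v_\lambda$ by $v(\ell)=1$. The valuation of a matrix is the least valuation of an entry, so $v(\rho_\lambda(g))\ge-1$. Two matrices agree {\it to order $n$} if their difference has valuation at least $n$. We put
$$c=1+k/\ell,\qquad s_\lambda=c+v_\lambda(\eta).$$
Both $k!$ and every nonzero integer of size $k^{O(1)}$ have valuation $O(c)$.

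\section{The tools}

\subsection{Subgroups close to a proper subgroup of $\GSp(4)$}

For a subgroup $\Gamma\subset\GSp(4,\overline{\Q}_\ell)$ put
$$\delta(\Gamma)=\inf_{g_1,\dots,g_{100}\in\Gamma}v\bigl(\det(\tr\Ad(g_ig_j))_{i,j}\bigr),$$
where $\Ad$ is the action on $\g$. If the elements of $\Gamma$ have valuation at least $-s$ and $\delta(\Gamma)=O(s)$, then by Cramer's rule the span of $\Ad(\Gamma)$ over the valuation ring contains all matrices of valuation at least $O(s)$.\\
Let $J_1=\diag(1,-1,-1,1)$ and $J_2=\diag(1,1,-1,-1)$. Their eigenspaces are two symplectic planes and two Lagrangian planes, respectively. Let $J_3\in\End(\g)$ be the orthogonal projection onto a fixed principal $\mathfrak{sl}_2$ defined over $\Q$.

\begin{lema}\label{class}
For every $K\ge1$ there is $K'$, independent of $\ell$, with the following property. Let $s\ge1$, suppose that $v(g)\ge-s$ for all $g\in\Gamma$, and that $\delta(\Gamma)>K's$. Then there are $t\ge s$ and a conjugate of $\Gamma$, with elements of valuation at least $-t$, for which one of the following holds to order $Kt$:\\
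1) a normal subgroup of index $O(1)$ acts trivially on $\g$;\\
2) every element fixes $J_3$;\\
3) every element sends $J_2$ to $\pm J_2$;\\
4) every element sends $J_1$ to $\pm J_1$.
\end{lema}

\begin{pf}
Otherwise there are counterexamples $(\ell_i,s_i,\Gamma_i)$ with $\delta(\Gamma_i)/s_i\to\infty$. Take limits along a nonprincipal ultrafilter. In the ultraproduct of the fields $\overline{\Q}_{\ell_i}$, the elements with $\lim v(x_i)/s_i>-\infty$ form a valuation ring, whose maximal ideal is given by $\lim v(x_i)/s_i=+\infty$. Its residue field $\Omega$ is algebraically closed, and has characteristic $0$ because $s_i\ge1$.\\
Let $H$ be the Zariski closure of the image of $\prod\Gamma_i$ in $\SO(5,\Omega)$. The determinants defining $\delta$ vanish in $\Omega$, so $H\ne\SO(5)$. We may replace the $\Gamma_i$ by conjugates, as long as their valuations stay above a fixed multiple of $-s_i$. In particular we may conjugate $H$, by lifting the conjugating element. We choose the conjugates so that $\dim H$ is minimal.\\
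If finitely many polynomials vanish on the image of $\prod\Gamma_i$, then they vanish on all of $\Gamma_i$ to some order $n_i$ with $n_i/s_i\to\infty$. To see this, choose in each $\Gamma_i$ an element at which the least valuation is nearly attained.

The group $H$ is reductive. If not, we may assume that it lies in a standard parabolic subgroup whose unipotent radical contains that of $H$. The entries that vanish on this parabolic vanish on $\Gamma_i$ to an order $n_i$ as above. Conjugate by $\mu(x_i)$, where the cocharacter $\mu$ defines the parabolic, $v(x_i)/s_i\to\infty$ and $v(x_i)/n_i\to0$. This replaces $H$ by its projection to the Levi factor, which has smaller dimension.

If $W$ is reducible, then, being semisimple, it has a stable nondegenerate subspace of dimension $1$ or $2$. The stabilizer of such a subspace is conjugate to that of $\{\pm J_1\}$ or $\{\pm J_2\}$, which gives 4) or 3).\\
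If $W$ is irreducible, then by Clifford's theorem $H^0$ acts either irreducibly or through five conjugate characters. In the first case $H$ is a principal $\PGL(2)$, which gives 2). In the second case one of the characters is trivial, so $H$ is finite. By the same argument its abelian normal subgroups have exponent at most $2$, so $|H|=O(1)$ by Jordan's theorem. Choose representatives of $H$ in $\prod\Gamma_i$. On $\g$, each element of $\Gamma_i$ agrees with exactly one representative to an order $n_i$ with $n_i/s_i\to\infty$. This defines a homomorphism $\Gamma_i\to H$, whose kernel gives 1).\\
In every case the conclusion holds for almost all $i$, a contradiction.
\end{pf}

\subsection{The decomposition group at $\ell$ modulo $\ell^n$}

Let $F/\Q_\ell$ be finite, with ring of integers $\OO$ and uniformizer $\varpi$. No constant will depend on $F$. Let $G_\ell$ be the absolute Galois group of $\Q_\ell$. On $S=\OO[[\pi]]$ put $\varphi(\pi)=(1+\pi)^\ell-1$ and $[a](\pi)=(1+\pi)^a-1$ for $a\in\Z_\ell^*$, and let $q=\varphi(\pi)/\pi$. Let $D(T)$ be Fontaine's $(\varphi,\Gamma)$-module of a representation $T$.\\
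A Wach module is a finite free $S$-module $N$ with an isomorphism $\varphi^*N[1/q]\cong N[1/q]$ and a compatible continuous semilinear action of $\Z_\ell^*$ that is trivial on $N/\pi N$. We use the following facts (see \cite[sections II and III]{Be}; cf.\ also \cite{KR}).

\medskip\noindent
(W1) There is a tensor equivalence $T\mapsto N(T)$ from stable lattices in crystalline representations to Wach modules, and a basis of $N(T)$ is a basis of $D(T)$. One has $N(T(j))=\pi^{-j}N(T)(j)$. The weights lie in $[-h,0]$ if and only if $q^hN\subset\varphi^*N\subset N$.\\
(W2) If the weights lie in $[-h,h]$, then
$$\pi^hA_{\inf}\otimes T\subset A_{\inf}\otimes N(T)\subset\pi^{-h}A_{\inf}\otimes T.$$

Let $\Delta$ be the prime to $\ell$ part of $\Z_\ell^*$, and $x=\sum_{a\in\Delta}[a](\pi)$. Then $S_0=S^\Delta=\OO[[x]]$. Put $q_0=x+\ell$, $u=1+2\ell$ and $\gamma=[u]$. Up to units, $x$, $q_0$ and $\varphi(x)$ are $\pi^{\ell-1}$, $q$ and $xq_0^{\ell-1}$. Looking at $\pi=0$ and $\pi=\zeta_\ell-1$ gives
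\begin{equation}\label{cong}
[a](y)\equiv y\pmod{xq_0}\quad(y\in S_0),\qquad \gamma(q_0)/q_0\equiv u\pmod{q_0}.
\end{equation}
By averaging, $N$ has a basis fixed by $\Delta$. In this basis the matrices $P$ of $\varphi$ and $B$ of $\gamma$ are fixed by $\Delta$, and
\begin{equation}\label{comm}
B\equiv1\pmod x,\qquad B\,\gamma(P)=P\,\varphi(B).
\end{equation}

The Sen operator $\Theta$ on $\Cl\otimes_{\Z_\ell}T$ is multiplication by $w$ on the part of weight $w$. It is $F$-linear and compatible with tensor operations. Put $M=N^\Delta/q_0N^\Delta$. The map $\theta\varphi^{-1}:A_{\inf}\to\OO_{\Cl}$ sends $\pi$ to $\zeta_\ell-1$. By (W2) it identifies $\Cl\otimes M$ with $\Cl\otimes T$ equivariantly, and the two lattices differ in valuation by at most $h/(\ell-1)$. On $M$ we have $\Theta=\log\gamma/\log u$.\\
By (\ref{cong}) and (\ref{comm}), $\gamma$ acts as $u^j$ on $q_0^j\varphi^*N^\Delta/q_0^{j+1}\varphi^*N^\Delta$. Intersecting $N^\Delta$ with these modules, we see that the eigenvalues of $\gamma$ on $M$ are integral powers of $u$. Hence $\gamma$ is semisimple on $M[1/\ell]$, with eigenvalues $u^w$, where $w$ runs over the weights.

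Part (a) of the next proposition is a form of \cite[theorem IV.1.1]{Be}, and part (c) is a quantitative form of a theorem of Tate \cite{T1}.

\begin{prop}\label{local}
Let $T$ be a stable lattice in a crystalline representation with $O(1)$ distinct weights, all of size $O(k)$, and let $y\in T$.\\
(a) If $G_\ell$ fixes $y$ modulo $\ell^n$, then $y\in N(T)$ modulo $\ell^{n-O(c)}$.\\
(b) If $y\notin\varpi T$ and $G_\ell$ acts on $y$ modulo $\ell^n$ by a character $\psi$ that factors through $\chi$, then $\psi\equiv\chi^b$ modulo $\ell^{n-O(c)}$ for an integer $b=O(k)$.\\
(c) In a basis of $T$ we have $v(\Theta)\ge-O(c)$. If $L/\Q_\ell$ is finite, with different $\DD_L$, and $G_L$ fixes $y$ modulo $\ell^n$, then $v(\Theta y)\ge n-v(\DD_L)-O(c)$.
\end{prop}

\begin{pf}
Let the weights lie in $[-h,h]$. Let $a$ be a topological generator of $\Z_\ell^*$ if $\ell$ is odd, and $a=\pm5$ if $\ell=2$. Then $\sum_{j=1}^{2h}v(a^j-1)=O(c)$.

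In (a) and (b), $y$ defines an element of $D(T)/\ell^n$. It lies in $\pi^{-h}N/\ell^n$ by (W2), since $(\Z/\ell^n)((\pi))\cap(A_{\inf}/\ell^n)=(\Z/\ell^n)[[\pi]]$. The operator $[a]$ acts as $a^j$ on $\pi^jN/\pi^{j+1}N$. In case (a), therefore, $\prod_{j=1}^h(1-a^{-j})$ kills the polar part of $y$, which proves (a).\\
In case (b), (W2) also shows that $y\notin\pi^{h+1}N$ modulo $\varpi$. Hence
$$\prod_{|j|\le h}(\psi(a)-a^j)\equiv0\pmod{\ell^n}.$$
Let $j=b$ give the factor of largest valuation. Every other factor has valuation at most $v(a^{j-b}-1)$, so $\psi(a)\equiv a^b$ modulo $\ell^{n-O(c)}$. For $\ell=2$ the equality $\psi(5)^2=\psi(-5)^2$ shows that both choices of $a$ give the same $b$, unless $n=O(c)$. This proves (b).

The eigenprojectors of $\gamma$ on $M$ have denominators of valuation $O(c)$. So $\Cl\otimes T$ has a basis on which $G_{\Q_\ell(\mu_{2\ell})}$ acts by the characters $\chi^w$, and which spans $\OO_{\Cl}\otimes T$ up to $\ell^{O(c)}$. This bounds $\Theta$. Adjoining $\mu_{2\ell}$ to $L$ changes $v(\DD_L)$ by $O(1)$. It remains to prove that if $z\in\OO_{\Cl}$, $w\ne0$ and $\chi(g)^wg(z)\equiv z\pmod{\ell^n}$ for $g\in G_L$, then
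$$v(z)\ge n-v(\DD_L)-v(w)-O(1).$$
Let $e_j$ be a $\Z_\ell$-basis of $\OO_L$ and $e_j^*\in\DD_L^{-1}$ the dual basis. The sums $z_j=\sum_{g\in G_\ell/G_L}\chi(g)^wg(e_jz)$ satisfy the congruence for all of $G_\ell$, and $z=\sum e_j^*z_j$. So we may take $L=\Q_\ell$.\\
By Ax's theorem \cite{Ax} we may then assume, at a cost $O(1)$, that $z\in\Z_\ell[\mu_{\ell^\infty}]$. This ring is the direct sum of $\Z_\ell[\mu_{\ell^3}]$ and of the modules $X_m$, $m>3$, spanned by the roots of unity of order $\ell^m$. On the first summand apply $g$ with $\chi(g)=1+\ell^3$; this loses $3+v(w)$. On $X_m$ apply $g$ with $\chi(g)=1+\ell^{m-1}$. There $\sum_{i<\ell}g^i=0$, while $\sum_{i<\ell}\chi(g)^{-wi}$ has valuation $1$, so this loses $1$.
\end{pf}

\begin{lema}\label{diff}
Let $T$ be a stable lattice of $\Z_\ell$-rank $k^{O(1)}$ in a crystalline representation with weights in $[0,2k]$, and let $L$ be the field cut out by $T/\ell^2T$. Then $v(\DD_L)=O(c)$.
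\end{lema}

\begin{pf}
For odd $\ell$, Caruso and Liu \cite[theorem 1.1]{CL} give $v(\DD_L)=O(1+\log k/\log\ell)$. For $\ell=2$ the wild inertia group is a $2$-subgroup of $\GL(T/4T)$, so it has a series of length $O(\log k)$ with elementary abelian quotients. Each quotient contributes at most $3$, by the conductor--discriminant formula.
\end{pf}

\subsection{Linear independence of the eigenvalues}

For squarefree $n$ put $\tau(n)=\prod_{p\mid n}\tau_p\in E$.

\begin{prop}\label{span}
For every $z\ge k$, the algebra $E$ is spanned over $\Q$ by the $\tau(n)$ with $n\le z^{O(1)}$ squarefree and without prime factors less than $z$.
\end{prop}

\begin{pf}
Let $\tau_1(n),\dots,\tau_d(n)$ be the conjugates of $\tau(n)$. By \cite{PSS} they are Dirichlet coefficients of self-dual cuspidal representations $\Pi_i$ of $\GL(5)$ of level $1$. They are real, and $|\tau_i(p)|\le5$.\\
The $\Pi_i$ are distinct. Indeed, two forms with the same $r_\lambda$ have the same weight, and their representations $\rho_\lambda$ differ by a character of order at most $2$. This character is crystalline at $\ell$ and unramified elsewhere, hence trivial.

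Fix a nonzero smooth function $\omega\ge0$ supported in $[1/2,1]$, and let $m$ be squarefree. The series $\sum\tau_i(n)\tau_j(n)n^{-s}$, over the squarefree multiples of $m$, is $L(s,\Pi_i\times\Pi_j)$ times an Euler product that is holomorphic and $O(1)$ for ${\rm Re}\,s\ge3/4$. Shifting the contour and using the convexity bound gives
$$\sum_{m\mid n}\tau_i(n)\tau_j(n)\omega(n/X)=\delta_{ij}\,\kappa_i\,g_i(m)X+O(k^{O(1)}X^{3/4}).$$
Here $g_i$ is multiplicative, $g_i(p)=\tau_i(p)^2/(p+\tau_i(p)^2)$, and $\kappa_i\gg{\rm Res}_{s=1}L(s,\Pi_i\times\Pi_i)\ge k^{-O(1)}$ by \cite[theorem 3]{Br}.\\
The fundamental lemma of the sieve in dimension $25$ \cite[lemma 6.3]{IK} gives weights $\xi_m$ with $|\xi_m|\le1$, supported on squarefree $m\le z^{O(1)}$ and independent of $i$, with two properties. First, $\xi(n)=\sum_{m\mid n}\xi_m\le0$ whenever $n$ has a prime factor less than $z$. Second, $\sum_m\xi_mg_i(m)\gg(\log z)^{-25}$. So if $X$ is a large enough fixed power of $z$, every nonzero real vector $(y_i)$ satisfies
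$$\sum_{n\ {\rm squarefree}}\xi(n)\Bigl(\sum_iy_i\tau_i(n)\Bigr)^2\omega(n/X)>0.$$
Hence $\sum y_i\tau_i(n)\neq0$ for some $n$ of the required kind.
\end{pf}

\section{Study of the images}

Fix an interesting form of weight $k$ and any prime $\lambda$. We want to show that $\delta(\rho_\lambda(G_\Q))=O(s_\lambda)$. By lemma \ref{class} with $s=s_\lambda$, it is enough to prove the following: if a conjugate of the image has valuation at least $-t$, with $t\ge s_\lambda$, and one of the cases 1) to 4) holds to order $n$, then $n=O(t)$.\\
So in sections 4.1 to 4.5 we suppose that $n/t$ exceeds a suitable absolute constant, and look for a contradiction. A quantity is {\it small} if its valuation is at least $n-O(t)$. The translates of the standard lattice span a stable lattice that differs from it by at most $t$, so proposition \ref{local} applies to the tensors below with a loss $O(t)$. Through $F\otimes\Cl\to\Cl$ we view $\Theta$ in $\mathfrak{gsp}_4(\Cl)$. We fix $p\in\{2,3\}$ with $p\neq\ell$.

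\subsection{The finite groups}

In case 1), an extension $L/\Q_\ell$ of degree $O(1)$, hence with $v(\DD_L)=O(1)$, has $G_L$ acting trivially on $\g$ to order $n$. By proposition \ref{local}(c), $\ad\Theta$ is small. But it has the eigenvalue $(k-1)-(k-2)=1$.

\subsection{The principal subgroup}

In case 2), $\Theta J_3$ is small. The annihilator of $J_3$ in $\g$ is the principal $\mathfrak{sl}_2$, so the traceless part $\Theta_0$ of $\Theta$ lies in that subalgebra up to a small error. Its elements $Y$ have eigenvalues $\pm y,\pm3y$, and therefore satisfy $100\tr Y^4-41(\tr Y^2)^2=0$.\\
At $\Theta_0$ the left side is $4(9a^2-b^2)(a^2-9b^2)$, with $a=k-3/2$ and $b=1/2$. This is a nonzero number of valuation $O(c)$, a contradiction.

\subsection{The subgroups of index $2$}

In cases 3) and 4) the sign defines a quadratic character $\epsilon$ of $G_\Q$. Like every character unramified outside $\ell$, it factors through $\chi$. By proposition \ref{local}(b), $\epsilon-\chi^b$ is small for some $b=O(k)$. Then $u^{2b}-1$ is small, so $b=0$ and $\epsilon=1$.\\
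Thus the projectors $e_\pm$ onto the two planes commute with the image up to a small error. If $T$ is a stable lattice, then $e_+T\oplus e_-T$ is stable too. It is a direct sum of two $G_\Q$-modules modulo $\ell^m$, for an integer $m=n-O(t)$.

\subsection{Reducible case: two Lagrangian planes}

The determinants of the two planes give two basis vectors of $W$ on which $G_\Q$ acts, up to a small error, by inverse characters. By proposition \ref{local}(b) we may take these to be $\chi^{\pm b}$, with $0\le b=O(k)$. By part (c), applied to $W(\mp b)$, the operator $\Theta$ acts on these vectors as $\pm b$ up to a small error. So its characteristic polynomial on $W$,
$$X(X^2-(k-1)^2)(X^2-(k-2)^2),$$
is divisible by $X^2-b^2$ up to a small error. The remainder of the division has integer coefficients of size $k^{O(1)}$, so it is zero. Hence $b$ is $k-1$ or $k-2$.\\
Evaluating $\chi^b$ at $\Frob\,p$ shows that $\Std_p(p^b)$ is small. This contradicts $v(\eta)\le t$.

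\subsection{Reducible case: two symplectic planes}

Let $T$ be the lattice of section 4.3 twisted by $\chi^{3-2k}$, so that its weights are $0,2-k,1-k,3-2k$. We have $T/\ell^m=U_1\oplus U_2$, with $U_i$ free of rank $2$ over $\OO/\ell^m$ and $\det U_i=\chi^{3-2k}$. Here and below the integer $m=n-O(t)$ may decrease from one step to the next.

\medskip\noindent
$\bullet$ {\it Splitting the Wach module.} Apply proposition \ref{local}(a) to the projectors, and to the maps in both directions between $\wedge^2T$ and $\OO(3-2k)$ that come from $\wedge^2U_i$. We get $N(T)/\ell^m=N_1\oplus N_2$, where $N_i$ is free of rank $2$ over $S/\ell^m$, spans $D(U_i)$, and satisfies $\wedge^2N_i\cong N(\OO(3-2k))/\ell^m$. In bases fixed by $\Delta$, the matrices of $\varphi$ and $\gamma$ satisfy
$$\det P_i=({\rm unit})\,q_0^{2k-3},\qquad \det B_i\equiv u^{3-2k}\pmod{q_0}.$$
Modulo $(q_0,\ell^m)$, the product of the characteristic polynomials of $B_1$ and $B_2$ is $\prod_w(X-u^w)$. The differences between these four roots have valuation $O(c)$, so each $B_i$ takes two of them, up to a small error. By the determinant condition one $B_i$ takes $u^{2-k}$ and $u^{1-k}$. We keep this block and drop its index.

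\medskip\noindent
$\bullet$ {\it Lowering the height.} We claim that $q_0^{k-2}$ divides $P$, after decreasing $m$ by $O(c)$. Suppose that $P=q_0^jP'$ with $0\le j<k-2$. Neither $x$ nor $q_0$ is a zero divisor in $S_0/\ell^m$. Cancel $q_0^j$ in (\ref{comm}) and reduce modulo $xq_0$. Since $\gamma(P')\equiv P'$ and $\varphi(B)\equiv1$, we may also cancel $x$, and we get
$$C_jP'\equiv0\pmod{q_0},\qquad C_j=\frac{(\gamma(q_0)/q_0)^jB-1}{x}.$$
The division by $x$, which is modelled on the integral Sen operator of Bhatt and Lurie \cite{BL}, saves a factor $\ell$ in each eigenvalue. Indeed $-\ell C_j\equiv u^jB-1$ modulo $q_0$, and $v(u^a-1)=v(2\ell a)$. So $\det C_j$ modulo $q_0$ has valuation $v(4(k-2-j)(k-1-j))$. Decreasing $m$ by this amount makes $P'$ divisible by $q_0$. The sum of these losses over $j$ is at most $v(4^kk!^2)=O(c)$, which proves the claim.\\
After twisting, $U(k-2)$ is therefore described by a free $S/\ell^m$-module of rank $2$, stable under $\varphi$ and $\Z_\ell^*$, with trivial action modulo $\pi$. In a basis fixed by $\Delta$ its matrix $P$ satisfies
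$$\det P=({\rm unit})\,q_0 .$$
Put $\sigma=U(k-1)$. It has determinant $\chi$ and is a summand of $\rho_\lambda\otimes\chi^{2-k}$ modulo $\ell^m$. We will prove that
\begin{equation}\label{eis}
v\bigl(\det(\sigma(\Frob\,p)-1)\bigr)\ge m/2 .
\end{equation}
Then $v(\Pol_p(p^{k-2}))\ge m/2$, which contradicts $v(\eta)\le t$.

\medskip\noindent
$\bullet$ {\it The case of odd $\ell$.} We first lift the module, following Wach \cite{Wa}. Modulo $\varpi$, $\det P$ has a simple zero in $x$, so an entry of $P$ is a unit. Hence $P$ lifts to $\tilde P\in M_2(S_0)$ with determinant $({\rm unit})\,q_0$. For $a\in1+\ell\Z_\ell$ consider the map
$$B\mapsto\tilde P\,\varphi(B)\,[a](\tilde P)^{-1}.$$
By (\ref{cong}) it preserves $1+xM_2(S_0)$. It is a contraction there, because $\varphi(x)/(xq_0)$ is divisible by $q_0^{\ell-2}$. So it has a unique fixed point, and the same holds modulo $\ell^m$. These fixed points define a Wach module lifting ours, with $\Delta$ fixing the basis. By (W1), $\sigma|_{G_\ell}$ is a quotient of a crystalline lattice with weights in $[0,1]$. It is therefore finite flat \cite{FL}.\\
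The reduction $\bar\sigma$ is odd, of level $1$ and Serre weight $2$. Serre's conjecture holds in level $1$ \cite{Kh} and there is no cusp form of this weight, so $\bar\sigma$ is reducible. Being finite flat, it has constituents $1$ and $\chi$.\\
We conclude by a standard argument (cf.\ \cite{Fo}). A finite flat extension $0\to\Z/\ell\to X\to\mu_\ell\to0$ over $\Z$ is split at $\ell$ by the connected component. It is then split globally, since the $\chi^{-1}$-part of the $\ell$-class group of $\Q(\mu_\ell)$ vanishes by Herbrand's theorem. Reordering a composition series, we write $\sigma$ as an extension of an \'etale group scheme over $\Z$ by the Cartier dual of one. \'Etale group schemes over $\Z$ are constant, so $(\sigma(g)-\chi(g))(\sigma(g)-1)=0$. The determinant of the left side is $\chi(g)\det(\sigma(g)-1)^2$, and (\ref{eis}) follows.

\medskip\noindent
$\bullet$ {\it The case $\ell=2$.} By Tate \cite{T2}, no two dimensional representation in characteristic $2$ that is unramified outside $2$ is absolutely irreducible. So $G_\Q$ acts on $U(k-2)$ through a $2$-group. This group equals its inertia subgroup at $2$, since no quadratic field is unramified at all finite primes.\\
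Modulo $\varpi$ there is a vector fixed by $G_\Q$, hence one fixed by $\varphi$. Scaling it by a power $\pi^a$ makes it a basis vector. Then $P$ is triangular modulo $\varpi$, with diagonal entries $\pi^a$ and $({\rm unit})\pi^{1-a}$, so $a$ is $0$ or $1$. After a change of basis, $P=(p_{ij})$ has $p_{11}$ a unit and all other entries in the maximal ideal. The equation
$$y=\frac{p_{21}+p_{22}\varphi(y)}{p_{11}+p_{12}\varphi(y)}$$
then has a unique solution in the maximal ideal, by contraction. The line spanned by $(1,y)$ is stable under $\varphi$ and, by uniqueness, under $\Z_2^*$.\\
On this line $\varphi$ acts by a unit, which we can make constant by rescaling. The commutation rule then forces $\Z_2^*$ to fix the generator. So $U(k-2)$ contains a free submodule of rank $1$ on which inertia, and hence $G_\Q$, acts trivially. Thus $\sigma$ has constituents $\chi$ and $1$, and (\ref{eis}) holds.

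\subsection{The large primes}

Let $\ell>C_0k$, where $C_0$ is a large absolute constant, and let $\lambda\nmid\eta$. Here the argument of \cite{D} applies to $\bar\rho_\lambda$, and we recall it. By Fontaine--Laffaille theory \cite{FL} the four weights $w_i$ are distributed among the constituents, and each constituent has as determinant the power of $\chi$ given by the sum of its weights.\\
If $\bar\rho_\lambda$ is reducible over $\overline{\F}_\ell$, it is a sum of two Lagrangian planes or of two symplectic planes. In the first case $\bar r_\lambda$ contains $\chi^{k-1}$ or $\chi^{k-2}$. In the second case a twist of one plane is finite flat with determinant $\chi$, so $\bar\rho_\lambda$ contains $\chi^{k-2}$, as in section 4.5. Both cases give $\lambda\mid\eta$.\\
The characters of tame inertia are $\psi^{e_i}$, where $\psi$ is fundamental of level $12$ and $e_i=\sum_{j<12}w_{\beta^j(i)}\ell^j$ for a permutation $\beta$. Comparing digits, a multiplicative relation between them with exponents $O(1)$ implies the same linear relation between the $w_i$. The $w_i$ are distinct and not in arithmetic progression. So the projective image does not have order $O(1)$ and does not stabilize a twisted cubic. Nor is $\bar\rho_\lambda$ induced from a quadratic field, since that field would be ramified at $\ell$.\\
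Mitchell's classification (\cite{Mi}, see \cite[section 3.1]{D}) leaves only the symplectic groups over finite fields.

\subsection{Conclusion}

We have proved the following.

\begin{teo}\label{onel}
Let $f$ be an interesting form of weight $k$.\\
(a) For every prime $\lambda$, the $\OO_\lambda$-span of $\Ad\rho_\lambda(G_\Q)$ contains $\ell^{O(s_\lambda)}\End(\g(\OO_\lambda))$.\\
(b) If $\ell>C_0k$ and $\lambda\nmid\eta$, the projective image of $\bar\rho_\lambda$ is conjugate to $\PSp(4,\F')$ or $\PGSp(4,\F')$ for a finite field $\F'$.
\end{teo}

\section{From theorem \ref{onel} to the adelic image}

We now take $d$ forms of weights at most $k$, as in section 2. Theorem \ref{onel} remains true when $k$ is only an upper bound for the weight.

\subsection{The orders generated by the traces}

Apply proposition \ref{span} with $z=k$, and then with a fixed power of $k$ exceeding all the integers obtained the first time. We get lattices $\Lambda_1,\Lambda_2\subset\OO_E$, each with a basis of elements $n^{2k}\tau(n)$, where $n\le k^{O(1)}$ has $O(1)$ prime factors. By Hadamard's inequality,
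\begin{equation}\label{disc}
\Norm(\DD_E)\,[\OO_E:\Lambda_i]^2\le k^{O(kd)} .
\end{equation}
No prime is used in both lattices. So for each $\ell$ one of them, which we call $\Lambda$, has the property that $\Lambda\otimes\Z_\ell$ is spanned by products of $O(1)$ traces of $r=\prod_{\lambda\mid\ell}r_\lambda$.\\
We will use twice that the conductor of an order has norm at most the square of its index in the maximal order (see \cite{DD}). Let $\mathfrak{f}_i$ be the conductor of the order generated by $\Lambda_i$. Call $\lambda$ {\it bad} if $\ell\le C_0k$ or $\lambda\mid\eta\mathfrak{f}_1\mathfrak{f}_2\DD_E$, and {\it good} otherwise. With $d_\lambda=[E_\lambda:\Q_\ell]$ we have
\begin{equation}\label{sum}
\sum_{\lambda\ {\rm bad}}s_\lambda d_\lambda\log\ell=O(kd\log k).
\end{equation}
Indeed, the terms $v_\lambda(\eta)$ contribute $\log|\Norm(\eta)|=O(kd)$. The terms $c$ with $\ell\le C_0k$ contribute $d\sum(1+k/\ell)\log\ell=O(kd\log k)$. For the other bad primes $c=O(1)$, and the product of their $\ell^{d_\lambda}$ divides $\Norm(\eta\mathfrak{f}_1\mathfrak{f}_2\DD_E^2)$.

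\subsection{The good primes}

This part follows Ribet \cite{Ri}. Let $\lambda$ be good. The traces of $\bar r_\lambda$ generate $\F_\lambda$, because $\lambda\nmid\mathfrak{f}_1\mathfrak{f}_2$. By theorem \ref{onel}(b), the image of $\bar\rho_\lambda$ contains $\Sp(4,\F_\lambda)$. As $\lambda$ is unramified and $\ell\ge5$, a closed subgroup of $\GSp(4,\OO_\lambda)$ whose reduction contains $\Sp(4,\F_\lambda)$ contains $\Sp(4,\OO_\lambda)$ (Serre's lemma, see \cite{Va}).\\
Let $\lambda'\neq\lambda$ be any other prime above $\ell$. We claim that $\rho_\lambda(\ker\rho_{\lambda'})$ contains $\Sp(4,\OO_\lambda)$. If not, this normal subgroup is residually central. Then the projective image of $\bar\rho_\lambda$, which has no nontrivial normal $\ell$-subgroup, is a quotient of the image of $\bar\rho_{\lambda'}$. By Mitchell's classification the two projective representations agree up to conjugation and a field embedding $\iota:\F_\lambda\to\F_{\lambda'}$. So $\tr\bar r_{\lambda'}=\iota(\tr\bar r_\lambda)$. This is impossible, since the order generated by $\Lambda$ contains an element that is $1$ modulo $\lambda$ and $0$ modulo $\lambda'$.\\
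The group $\Sp(4,\OO_\lambda)$ is perfect. Taking iterated commutators of the kernels, we conclude that the image of $\prod_{\lambda'\mid\ell}\rho_{\lambda'}$ contains $\Sp(4,\OO_\lambda)\times1$.

\subsection{The bad primes}

Fix $\ell$, and suppose that the set $\Sigma$ of bad primes above it is not empty. Let $\OO_\Sigma$ and $\rho_\Sigma$ be the products over $\Sigma$. Let $R$ be the $\Z_\ell$-span of $\Ad\rho_\Sigma(G_\Q)$, and $Z\subset\OO_\Sigma$ the ring of scalar matrices in $R$.\\
Let $G'\subset G_\Q$ be the kernel of the action on $\Z_\ell(1)\oplus\bigoplus_\Sigma T_\lambda$ modulo $\ell^2$. Let $\tilde\LL$ be the $\Z_\ell$-span of $\log\rho_\Sigma(G')$, and $\LL$ the set of traceless parts of its elements. Both are stable under conjugation, so $\LL$ is an $R$-module.

\medskip\noindent
$\bullet$ {\it From the lattice to the group.} For $g\in G'$ let $Y=\Ad\rho_\Sigma(g)-1$, acting on $\bigoplus_\Sigma\End(T_\lambda)$. Then $Y/\ell^2$ satisfies a monic polynomial over $\Z_\ell$ of degree at most $16d$. So $Y^j/j\in\Z_\ell[Y]$ for $j\ge32d$. Hence $\ell^a\log(1+Y)\in\Z_\ell[Y]$, with $a=\lfloor\log(32d)/\log\ell\rfloor=O(c)$. This gives
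\begin{equation}\label{lie}
\ell^a\ad\LL\subset R,\qquad \ell^a[\tilde\LL,\tilde\LL]\subset\tilde\LL .
\end{equation}
Thus $\ell^{a+2}\tilde\LL$ is a powerful Lie lattice. Its exponential is a uniform group, topologically generated by the exponentials of any spanning set \cite[chapters 4 and 9]{DDMS}. The elements $\rho_\Sigma(g)^{\ell^{a+2}}$ are such generators. Therefore
\begin{equation}\label{exp}
\rho_\Sigma(G')\supset\exp(\ell^{a+2}\tilde\LL)\supset\exp(\ell^{2a+2}[\LL,\LL]).
\end{equation}

\noindent
$\bullet$ {\it The span of $\LL$ at one prime.} Let $\lambda\in\Sigma$. If $G'$ acts trivially on $\g(E_\lambda)$ to order $n$, then $v(\ad\Theta)\ge n-O(c)$ by lemma \ref{diff} and proposition \ref{local}(c). Since $\ad\Theta$ has the eigenvalue $1$, we get $n=O(c)$. So $\LL$ has an element whose $\lambda$-component has valuation $O(c)$. By theorem \ref{onel}(a),
\begin{equation}\label{onespan}
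\OO_\lambda\LL\supset\ell^{O(s_\lambda)}\g(\OO_\lambda).
\end{equation}

\noindent
$\bullet$ {\it The scalars.} By Razmyslov's theorem (see \cite[section 1.4]{Ro}) there is a multilinear noncommutative polynomial $\Phi(x_1,\dots,x_{100};y_1,\dots)$ over $\Z$, alternating in the $x_i$, whose values on $10\times10$ matrices are scalar and not all zero. Since it is alternating,
$$\sum_i\Phi(x_1,\dots,bx_i,\dots,x_{100};y)=10\tr(b)\,\Phi(x;y).$$
By theorem \ref{onel}(a) and multilinearity, $\Phi$ has a value $\phi\in Z$ on $R$ with $v_\lambda(\phi)=O(s_\lambda)$. The identity shows that $10\phi\tr(R)\subset Z$.

Next we express the traces of $r$ through those of $R$. The representation $\g\otimes\g$ is the sum of six irreducible ones, of dimensions $1,5,10,14,35,35$. Their Casimir eigenvalues are proportional to $0,4,6,10,12,16$, which are distinct. Let $Y_1,\dots,Y_{10}$ be a basis of $\g$ and $\kappa=(\tr(\ad Y_i\ad Y_j))$. The projector onto the summand $W$ is then a fixed rational polynomial of degree $5$ in
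$$\sum_{i,j}(\kappa^{-1})_{ij}\ad Y_i\otimes\ad Y_j .$$
Take its trace against $\Ad g\otimes\Ad g$. We find that $(\det\kappa)^5\tr(g|W)$ is a fixed rational polynomial in the $\kappa_{ij}$ and the traces $\tr(\ad Y_{i_1}\cdots\ad Y_{i_j}\Ad g)$, $j\le5$. Being a polynomial identity, this holds for arbitrary $Y_i$.\\
By (\ref{onespan}) we can choose $Y_i\in\LL$ with $v_\lambda(\det\kappa)=O(s_\lambda)$. Multiply the identity by a fixed integer and by a fixed power of $10\ell^a\phi$, and use (\ref{lie}). This shows that the $\Z_\ell$-module
$$I=\{\beta\in\OO_\Sigma:\ \beta\tr r(g)\in Z\ \mbox{ for all }g\in G_\Q\}$$
contains an element with $v_\lambda(\beta)=O(s_\lambda)$.

The elements of $I$ at which $v_\lambda$ exceeds its minimum by at least an integer $j$ form a subgroup of index at least $\ell^j$. If $\ell^j>d$, these subgroups, for $\lambda\in\Sigma$, do not cover $I$. We can take $j=O(c)$. So a single $\beta\in I$ satisfies $v_\lambda(\beta)=O(s_\lambda)$ for all $\lambda\in\Sigma$.\\
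We have $5\beta\in Z$, by taking $g=1$. So $Z$ contains $(5\beta)^{O(1)}$ times the projection of $\Lambda\otimes\Z_\ell$, and
\begin{equation}\label{zind}
\log[\OO_\Sigma:Z]\le\log[\OO_E\otimes\Z_\ell:\Lambda\otimes\Z_\ell]+O\Bigl(\sum_{\lambda\in\Sigma}s_\lambda d_\lambda\log\ell\Bigr).
\end{equation}

\noindent
$\bullet$ {\it The congruence subgroup.} Let $\mathfrak{f}$ be the conductor of $Z$ in $\OO_\Sigma$, of norm at most $[\OO_\Sigma:Z]^2$. We have $\LL\supset\mathfrak{f}\LL$. By (\ref{onespan}), $\LL\supset\mathfrak{a}\,\g(\OO_\Sigma)$, where $\mathfrak{a}$ is $\mathfrak{f}$ multiplied by $\ell^{O(s_\lambda)}$ at each $\lambda$. Hence $[\LL,\LL]\supset2\mathfrak{a}^2\g(\OO_\Sigma)$. By (\ref{exp}), $\rho_\Sigma(G')$ contains the principal congruence subgroup of $\Sp(4,\OO_\Sigma)$ of level
$$\nn_\ell=2\ell^{2a+2}\mathfrak{a}^2 .$$
The logarithm of $\Norm(\nn_\ell)$ is at most a constant times the right side of (\ref{zind}).\\
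If $g\in G'$ and $\rho_\Sigma(g)$ has similitude $1$, then $\chi(g)=1$, because $\chi(g)\equiv1\pmod{\ell^2}$. The components of $g$ at the good primes above $\ell$ then lie in $\Sp(4,\OO_\lambda)$, and section 5.2 allows us to make them trivial.

\subsection{The main theorem}

Let $\Gamma_\ell$ be the image of $\prod_{\lambda\mid\ell}\rho_\lambda$. By Minkowski's theorem, the inertia groups at $\ell$ generate $\Gamma_\ell$ topologically. They map trivially to $\Gamma_{\ell'}$ for $\ell'\ne\ell$. So the adelic image is $\prod_\ell\Gamma_\ell$. Put $\nn=\prod_\ell\nn_\ell$, an ideal supported exactly at the bad primes. Summing (\ref{zind}) over $\ell$ and using (\ref{disc}) and (\ref{sum}), we obtain:

\begin{teo}\label{main}
There is an absolute constant $C$ with the following property. Take any Galois stable set of $d$ systems of eigenvalues of cusp eigenforms on $\Sp(4,\Z)$, of scalar weights at most $k$, none of them a Maass spezialform. Let $E$ be the product of their fields of eigenvalues, one for each orbit. Then there is an ideal $\nn$ of $\OO_E$ with
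$$\Norm(\nn)\le k^{Ckd}$$
such that the image of $\prod_\lambda\rho_\lambda$, the product being over all primes of $E$, contains every element of $\Sp(4,\widehat{\OO}_E)$ that is congruent to $1$ modulo $\nn$.
\end{teo}

\begin{cor}\label{index}
Let $f$ be a cusp eigenform of weight $k$ on $\Sp(4,\Z)$ that is not a Maass spezialform, with field of eigenvalues $E$ of degree $d$. Let $\Gamma$ be the image of its adelic representation, and put
$$A^k=\{g\in\GSp(4,\widehat{\OO}_E):\nu(g)\in(\widehat{\Z}^*)^{2k-3}\}.$$
Then the image of $\rho_\lambda$ is $A_\lambda^k$ for every $\lambda\nmid\nn$, and
$$[A^k:A^k\cap\Gamma]\le k^{14Ckd}\le\exp(O(k^4\log k)).$$
\end{cor}

\begin{pf}
For $\lambda\nmid\nn$ the image lies in $\GSp(4,\OO_\lambda)$, contains $\Sp(4,\OO_\lambda)$ and has similitudes $(\Z_\ell^*)^{2k-3}$. This is the first assertion.\\
For $\lambda\mid\nn$ the group $\Gamma$ permutes the self-dual lattices between $T_\lambda$ and $T_\lambda^\vee$, and there are at most $\Norm(\lambda)^4$ of them. So $[\Gamma:A^k\cap\Gamma]\le\Norm(\nn)^4$. As $\nu(\Gamma)=\nu(A^k)$, this also bounds the index of $\nu(A^k\cap\Gamma)$ in $\nu(A^k)$. The index of $\Gamma\cap\Sp(4,\widehat{\OO}_E)$ in $\Sp(4,\widehat{\OO}_E)$ is at most $\Norm(\nn)^{10}$. Finally $d=O(k^3)$.
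\end{pf}

\noindent{\bf Remark:} The intersection with $A^k$ is needed only because, at a residually reducible prime, the image may stabilize no self-dual lattice.

\end{document}
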